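\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Sh}[1]{\underline{#1}}
\newcommand{\ShAt}{\mathrm{Sh}_{\mathrm{at}}}
\newcommand{\Id}{\mathsf{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\SF}{\mathsf{F}}
\newcommand{\CI}[3]{#1 \perp #2 \mid #3}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vu}{\vec{u}}
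\newcommand{\vv}{\vec{v}}

\begin{document}

\title{Completeness and Non-finite Axiomatisability\\ in Atomic Sheaf Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson interpreted a classical logic of equivalence and conditional independence in atomic sheaf toposes, proved a list of axioms sound, and asked for a completeness theorem. We prove such a theorem for his full class of models. His axioms become strongly complete when one adds an auxiliary sort of \emph{frames}, which has a canonical interpretation in every model, and two axiom schemata governing it. We also prove that the auxiliary sort cannot be avoided in a finite system: no finite set of valid schemata in the original language is complete, even for one sort and no relation symbols. In particular, the original axioms are incomplete. There are two natural cases in which the original language does suffice. For models with \emph{rigid} supports, which include the sheaves of nondeterministic and of random variables, it is enough to add a stationarity axiom. For equivalence alone, the original axioms are complete over arbitrary atomic sites.
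\end{abstract}

\section{Introduction}

This paper determines which first-order laws of \emph{equivalence} and \emph{conditional independence} hold in atomic sheaf toposes. The setting is Simpson's \emph{atomic sheaf logic}~\cite{Sim}. Every atomic sheaf carries an intrinsic equivalence relation $\sim$. When the site has a suitable system of independent pullbacks, sheaves with supports also carry a relation $\CI{x}{y}{z}$. These two relations specialise to equiextension and independence in multiteam semantics, to equality in law and conditional independence in probability, and to orbit equality and relative separatedness for nominal sets.

The main logical result of~\cite{Sim} is that the axioms recalled in Section~\ref{section:logic} are sound. Finding a completeness theorem is the first of the two problems posed in \cite[\S10.3]{Sim}. We solve it, and we show that the form of the solution is forced.

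The missing principle is \emph{stationarity}: the joint behaviour of independent variables is determined by their separate behaviour. As it stands this is not valid, because a conditioning variable can have symmetries that act nontrivially on its support. In Section~\ref{section:frames} we introduce a sort of \emph{frames}, whose elements carry the same information as ordinary variables but have no such symmetries. We give two axioms for frames and prove them sound.

Section~\ref{section:systems} shows how to construct a site with independent pullbacks from a group action. In Section~\ref{section:completeness} we extract such an action from any countable model of the axioms. This proves our first main result, Theorem~\ref{theorem:completeness}: \emph{a sentence is a consequence of a theory, in the semantics of~\cite{Sim}, if and only if it is derivable using the axioms of~\cite{Sim} and the two frame axioms.} The same argument gives frame-free completeness theorems for models with rigid supports and for the logic of equivalence alone.

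One would naturally prefer a finite system in the original language for the full class of models. Our second main result, Theorem~\ref{theorem:nonfinite}, is that \emph{no such system exists}. It is stated in Section~\ref{section:schemata} and proved in Section~\ref{section:towers}. The obstruction comes from the uniqueness clause in the definition of independent pullback, whose consequences can be hidden behind arbitrarily many nested amalgamations. Section~\ref{section:related} discusses related work and the questions that remain.

\section{Atomic sheaf logic}
\label{section:logic}

We recall what we need from~\cite{Sim}. Let $\C$ be a small category that is \emph{coconfluent}, meaning that every cospan completes to a commuting square. The action of a map $f$ on an element $x$ of a presheaf $P$ is written $x \cdot f$. Given $c \colon Y \to X$, an element $y \in P(Y)$ is \emph{$c$-invariant} if $cd = ce$ implies $y \cdot d = y \cdot e$. The presheaf is an \emph{atomic sheaf} if each such $y$ equals $x \cdot c$ for a unique $x$. In particular, all maps act injectively on a sheaf. Elements $x, x' \in P(X)$ are \emph{equivalent} if $x \cdot u = x' \cdot u'$ for some $u,u' \colon Z \to X$.

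We write $(f,g;u,v)$ for a commuting square $uf = vg$, and call the domain of $f$ and $g$ its \emph{apex}. Suppose a class of squares, called \emph{independent}, is given. An \emph{independent pullback} is an independent square through which every independent square on the same cospan factors uniquely. The following axioms are imposed.
\begin{description}
\item[(IP1)] A square $(f,g;u,\Id)$ is independent.
\item[(IP2)] If $(f,g;u,v)$ is independent, so is $(g,f;v,u)$.
\item[(IP3)] If $A = (s,p;q,u)$ and $B = (t,q;r,v)$ are independent, so is their composite $(ts,p;r,vu)$.
\item[(IP4)] If that composite is independent and $B$ is an independent pullback, then $A$ is independent.
\item[(IP5)] Every cospan has an independent pullback.
\item[(Descent)] If $(fh,gh;u,v)$ is independent, so is $(f,g;u,v)$.
\end{description}
The converse of descent follows from (IP1)--(IP3). Consequently the two projections of an independent pullback are jointly monic. Independence is also unaffected by replacing corners by isomorphic objects.\footnote{For the apex, use descent and its converse. For the other corners, compose with a square whose map $v$ is invertible. Every such square is independent, because $(\Id,v^{-1}u;u,v)$ is independent by (IP5) and descent.}

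A \emph{factorisation} of $x \in P(X)$ is a triple $(Y,q,y)$ with $q \colon X \to Y$ and $x = y \cdot q$. A morphism to $(Y',q',y')$ is a map $r$ with $rq = q'$ and $y' \cdot r = y$. A \emph{support} is a terminal factorisation. Similarly, a \emph{pairing} of a span $f,g$ is a terminal way of factoring $f$ and $g$ through a common map. The category $\C$ has the \emph{requisite structure} if all maps are epimorphic, all spans have pairings, and independent squares satisfying the six axioms above are given. In that case, $x$ and $y$ are \emph{independent given $z$} if there is an independent square $(p,q;r,s)$ such that $x = x' \cdot p$ and $y = y' \cdot q$ for some $x',y'$, and $rp$ is the map in a support for $z$.

\begin{fact}[{\cite[7.2, 7.4, 7.9, 6.6]{Sim}}]
\label{fact:basic}
Let $\C$ have the requisite structure, and consider sheaves in which every element has a support.
\begin{enumerate}
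\item $(Y,q,y)$ is a support for $x$ if and only if $(Y,qt,y)$ is a support for $x \cdot t$.
\item Binary products of such sheaves again have supports.
\item $x$ and $y$ are independent given $z$ if and only if the square formed by the supports of $(x,z)$, $(y,z)$ and $z$ is independent.
\item Every atomic sheaf sends independent squares to pullbacks of sets.
\end{enumerate}
\end{fact}

A \emph{signature} is a countable collection of sorts and relation symbols. Formulas are those of many-sorted first-order logic with equality, with the additional atoms $\vx \sim \vy$ and $\CI{\vx}{\vy}{\vz}$. The lists in these atoms may be empty, and $\vx$ and $\vy$ have matching sorts in the first. A \emph{model} consists of a category with the requisite structure, a sheaf with supports for each sort, and a subsheaf of the appropriate product for each relation symbol. Since conditioning on the empty list is allowed, the terminal sheaf is also required to have supports.

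Formulas are interpreted by a forcing relation $X \Vdash_\rho \Phi$. The connectives are evaluated classically at $X$. The formula $\exists x.\,\Phi$ is forced if, for some $f \colon Y \to X$, some extension of $\rho \cdot f$ to $x$ forces $\Phi$ at $Y$. The universal quantifier is dual. A sentence is \emph{true} in a model if it is forced at every object, and \emph{valid} if it is true in every model. The symbol $\vdash$ denotes classical derivability, with empty sorts permitted.

\begin{figure}[t]
\begin{gather*}
\sim \text{ is reflexive, symmetric and transitive} \tag{E1}\\
\vx \sim \vy \;\to\; \pi(\vx) \sim \pi(\vy) \tag{E2}\\
\vx,x \sim \vy,y \;\to\; \vx \sim \vy \tag{E3}\\
\vx \sim \vy \,\wedge\, \Phi(\vx) \;\to\; \Phi(\vy) \tag{E4}\\
\vx \sim \vx' \;\to\; \exists y'.\; (\vx,y \sim \vx',y') \tag{E5}\\[1ex]
\CI{\vx}{\vy}{\vz} \;\to\; \CI{\pi(\vx)}{\pi'(\vy)}{\pi''(\vz)} \tag{I1}\\
\CI{\vx}{\vy}{\vy} \tag{I2}\\
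\CI{\vx}{\vy}{\vz} \;\to\; \CI{\vy}{\vx}{\vz} \tag{I3}\\
\CI{\vx}{\vy,\vz}{\vw} \;\to\; \CI{\vx}{\vy}{\vw} \tag{I4}\\
\CI{\vx}{\vy,\vz}{\vw} \;\to\; \CI{\vx}{\vy}{\vz,\vw} \tag{I5}\\
\CI{\vx}{\vy}{\vz,\vw} \;\wedge\; \CI{\vx}{\vz}{\vw} \;\to\; \CI{\vx}{\vy,\vz}{\vw} \tag{I6}\\
\exists \vy.\; (\vy,\vw \sim \vx,\vw \;\wedge\; \CI{\vy}{\vz}{\vw}) \tag{I7}
\end{gather*}
\caption{Simpson's axioms. The $\pi$'s are permutations, and in (E4) all free variables of $\Phi$ are displayed.}
\label{figure:axioms}
\end{figure}

We write $\Ax$ for the universal closures of the formulas in Figure~\ref{figure:axioms}, and $\Eq$ for those of (E1)--(E5) in the language without $\perp$. By \cite[\S\S4, 5, 7]{Sim}, classical logic and $\Ax$ are sound in all models. Classical logic and $\Eq$ are sound for arbitrary sheaves over any coconfluent $\C$.

\section{Frames}
\label{section:frames}

We abbreviate $\CI{\vx}{\vx}{\vw}$ by $\vx \preceq \vw$. Informally, this says that $\vx$ contains no information beyond that in $\vw$. We write $\St(\vw)$ for any formula of the form
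\[
\forall \vx\,\vy\,\vy'.\;\; \CI{\vx}{\vy}{\vw} \;\wedge\; \CI{\vx}{\vy'}{\vw} \;\wedge\; \vy,\vw \sim \vy',\vw \;\;\to\;\; \vx,\vy,\vw \sim \vx,\vy',\vw \enspace ,
\]
and $\St$ for the set of universal closures of these formulas. This is the stationarity law of Tent and Ziegler~\cite{TZ}.\footnote{It appears to be the ``principle of independent equivalence'' that is named in the introduction of~\cite{Sim} but is not among the axioms listed there.}

\begin{example}
\label{example:schanuel}
Stationarity fails in the Schanuel topos \cite[\S9]{Sim}. Let $a,b$ be distinct names, and put $w = \{a,b\}$, $x = y = a$ and $y' = b$. The hypotheses hold, but $(a,a,w)$ and $(a,b,w)$ lie in different orbits.
\end{example}

\begin{definition}[Rigid support]
A support $(W,c,\bar w)$ is \emph{rigid} if $\bar w \cdot s = \bar w \cdot s'$ implies $s = s'$, for all parallel maps $s,s'$ into $W$. A model is \emph{rigid} if all supports in all finite products of sorts are rigid.
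\end{definition}

The models of nondeterministic and of random variables in~\cite{Sim} are rigid. Their sheaves are closed under finite products, and in their supports $\bar w$ is an injective function.

\begin{lemma}
\label{lemma:rigid}
If $w$ has a rigid support, then every formula $\St(w)$ is forced.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:basic}(1), rigidity persists under change of world. So suppose that $x,y,y',w$ satisfy the three hypotheses at $X$. Let $(A,a,\alpha)$, $(B,b,\beta)$ and $(W,c,\bar w)$ be supports for $(x,w)$, $(y,w)$ and $w$. We have $(y,w) \cdot u = (y',w) \cdot u'$ for some $u,u'$. By Fact~\ref{fact:basic}(1) and uniqueness of supports, $(y',w)$ therefore has a support $(B,b',\beta)$ with the same $B$ and $\beta$.

Fact~\ref{fact:basic}(3) gives independent squares $(a,b;r,s)$ and $(a,b';r,s')$, in which both $\bar w \cdot s$ and $\bar w \cdot s'$ are the second component of $\beta$. By rigidity, $s = s'$. The two squares thus factor through the same independent pullback, by maps $m,m' \colon X \to P$. Restricting $\alpha$ and $\beta$ to $P$ gives a triple $e$ with $e \cdot m = (x,y,w)$ and $e \cdot m' = (x,y',w)$. By coconfluence, $mv = m'v'$ for some $v,v'$. These maps witness the required equivalence.
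\end{proof}

In Example~\ref{example:schanuel}, one would restore stationarity by replacing the set $\{a,b\}$ with an enumeration of it. Frames do this in general. Extend the signature with a new sort $\SF$, and let $\Fr$ consist of the universal closures of the formulas in Figure~\ref{figure:frames}.

\begin{figure}[t]
\begin{gather*}
\exists f.\;(f \preceq \vw \;\wedge\; \vw \preceq f) \tag{F1}\\
\vw \preceq f \;\wedge\; \vw \preceq g \;\wedge\; \CI{f}{g}{\vw} \;\;\to\;\; \St(f,g) \tag{F2}
\end{gather*}
\caption{Axioms for frames. The variables $f,g$ have sort $\SF$. All other variables have arbitrary sorts, including $\SF$.}
\label{figure:frames}
\end{figure}

\begin{theorem}[Soundness]
\label{theorem:soundness}
In any model, interpret $\SF$ as the pointwise disjoint union $\Sh{\SF}$ of those representable presheaves that are sheaves. Then $\Sh{\SF}$ is a sheaf with supports, and the expanded model satisfies $\Ax$ and $\Fr$.
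\end{theorem}
\begin{proof}
Since the sheaf condition concerns one element at a time, disjoint unions of sheaves are sheaves. An element $f \colon X \to Y$ of $\Sh{\SF}(X)$ has the support $(Y,f,\Id)$. So the expansion is a model, and it satisfies $\Ax$.

For (F1), let $(Y,q,\bar w)$ be a support for $w$. We show that $\C(-,Y)$ is a sheaf. Suppose $f \colon Z \to Y$ is $c$-invariant. Then $\bar w \cdot f$ is $c$-invariant, so it has the form $x \cdot c$. By Fact~\ref{fact:basic}(1), $(Y,f,\bar w)$ is a support for this element. Hence $f = rc$ for some $r$, which is unique because $c$ is epimorphic. Thus $q$ is an element of $\Sh{\SF}$. The square $(q,q;\Id,\Id)$ witnesses both $q \preceq w$ and $w \preceq q$.

For (F2), suppose $f \colon X \to Y$, $g \colon X \to Z$ and $w$ satisfy the hypotheses. Applying Fact~\ref{fact:basic}(4) to a square witnessing $w \preceq f$, we obtain $w = w_1 \cdot f$ for some $w_1$. It follows that $(Y,f,(\Id,w_1))$ is a support for $(f,w)$. The same applies to $g$. So Fact~\ref{fact:basic}(3) gives an independent square $(f,g;u,v)$. Factor it by $m \colon X \to P$ through an independent pullback with projections $p_1,p_2$.

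We claim that $(P,m,(p_1,p_2))$ is a support for $(f,g)$. Let $(V,q,(f',g'))$ be another factorisation. The square $(f',g';u,v)$ commutes because $q$ is epimorphic, and it is independent by descent. So there is a unique $r$ with $p_1 r = f'$ and $p_2 r = g'$. Joint monicity of $p_1,p_2$ gives $rq = m$, proving the claim. Joint monicity also says that this support is rigid, so Lemma~\ref{lemma:rigid} applies.
\end{proof}

\section{Independence systems}
\label{section:systems}

We now describe a way of building models from group actions. Following Dawid~\cite{Dawid}, a \emph{separoid} is a join-semilattice $L$, here always with a least element $0$, carrying a ternary relation such that:
\begin{description}
\item[(S1)] $\CI{a}{b}{b}$;
\item[(S2)] $\CI{a}{b}{c}$ implies $\CI{b}{a}{c}$;
\item[(S3)] $\CI{a}{b \vee b'}{c}$ if and only if both $\CI{a}{b}{c}$ and $\CI{a}{b'}{b \vee c}$.
\end{description}
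It follows that $\CI{a}{b}{c}$ is preserved by decreasing $a$ or $b$, and that it is equivalent to $\CI{a \vee c}{b \vee c}{c}$. We call $(a,b,c)$ an \emph{independent triple} if $c \leq a$, $c \leq b$ and $\CI{a}{b}{c}$.

\begin{definition}[Independence system]
A \emph{system} consists of a group $G$ acting on a separoid $L$ by automorphisms, and subgroups $H_a \leq G$ for $a \in L$, satisfying (H1)--(H3) below. It is \emph{strict} if it also satisfies (H4).
\begin{description}
\item[(H1)] $gH_ag^{-1} = H_{ga}$. If $b \leq a$, then $H_a \leq H_b$ and $H_a$ fixes $b$.
\item[(H2)] For all $a,b,c$ there is $g \in H_c$ with $\CI{ga}{b}{c}$.
\item[(H3)] If $(a,b,c)$ is an independent triple, $g \in H_c$ and $\CI{ga}{b}{c}$, then $g \in H_bH_a$.
\item[(H4)] If $(a,b,c)$ is an independent triple, then $H_{a \vee b} = H_a \cap H_b$.
\end{description}
\end{definition}

\begin{definition}[$G$-structure]
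A \emph{$G$-structure} over a system is an ordinary first-order structure with the following properties. Its sorts are $G$-sets and its relations are $G$-invariant. Each element $x$ has an $s(x) \in L$ such that $H_a$ fixes $x$ if and only if $s(x) \leq a$. The relation $\sim$ is orbit equality of tuples. Finally, $\CI{\vx}{\vy}{\vz}$ means $\CI{s(\vx)}{s(\vy)}{s(\vz)}$, where $s(\vx) := \bigvee_i s(x_i)$.
\end{definition}

The function $s$ is necessarily equivariant, so definable relations are $G$-invariant. Every $G$-structure satisfies $\Ax$: the equivalence axioms hold for orbit equality, (I1)--(I6) follow from the separoid laws, and (I7) follows from (H2).

\begin{lemma}[Gluing]
\label{lemma:gluing}
Let $(a,b,c)$ be an independent triple in a system. If $uH_c = vH_c$ and $\CI{ua}{vb}{uc}$, then some $g \in G$ satisfies $gH_a = uH_a$ and $gH_b = vH_b$.
\end{lemma}
\begin{proof}
We have $v^{-1}u \in H_c$ and $\CI{v^{-1}ua}{b}{c}$. By (H3), $v^{-1}u = h_bh_a$ with $h_b \in H_b$ and $h_a \in H_a$. Take $g := vh_b = uh_a^{-1}$.
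\end{proof}

The construction below is a variant of the usual site for continuous group actions \cite[\S III.9]{MM}. Its first part needs only a group acting on a join-semilattice, with subgroups satisfying (H1). Let $\C$ have the elements of $L$ as objects. A map $a \to b$ is a coset $gH_b$ with $gb \leq a$, and we call $gb$ its \emph{image}. The composite of $gH_b \colon a \to b$ and $hH_c \colon b \to c$ is $ghH_c$, which is well defined by (H1). For a $G$-set $A$, put
\[
\Sh{A}(a) := \{x \in A \mid H_a \text{ fixes } x\} \enspace , \qquad x \cdot gH_b := gx \enspace .
\]

\begin{lemma}
\label{lemma:site}
The category $\C$ is coconfluent, its maps are epimorphic, and it has pairings. Each $\Sh{A}$ is an atomic sheaf. Let $N$ be a structure without $\perp$, whose sorts are $G$-sets with each element fixed by some $H_a$, whose relations are invariant, and in which $\sim$ is orbit equality. Then $a \Vdash_\rho \Phi$ if and only if $N \models \Phi[\rho]$.
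\end{lemma}
\begin{proof}
A cospan $uH_W \colon Y \to W$, $vH_W \colon Z \to W$ is completed by the maps $u^{-1}H_Y$ and $v^{-1}H_Z$ out of $u^{-1}Y \vee v^{-1}Z$. Maps are epimorphic by cancellation in $G$. A map $gH_b$ factors through a map $hH_{b'}$ with the same domain exactly when $gb \leq hb'$, the factor being $h^{-1}gH_b$. So a span has a pairing given by the join of its two images.

Suppose $y \in \Sh{A}(a)$ is invariant for $gH_b \colon a \to b$. For $h \in H_{gb}$, the maps $H_a, hH_a \colon a \vee ha \to a$ have the same composite with $gH_b$. Hence $hy = y$. So $g^{-1}y$ lies in $\Sh{A}(b)$, and it is the unique element that $gH_b$ sends to $y$. Thus $\Sh{A}$ is a sheaf.

The construction preserves finite products and sends invariant subsets to subsheaves. Equivalent elements of $\Sh{A}(a)$ lie in the same orbit. Conversely, if $x' = gx$, then the maps $gH_a, H_a \colon a \vee ga \to a$ witness their equivalence. This proves the last assertion for atoms, and the connectives are immediate. If $N \models \Phi[\rho,x]$ and $H_b$ fixes $x$, then $H_a \colon a \vee b \to a$ witnesses $a \Vdash_\rho \exists x.\,\Phi$. Conversely, a forcing witness gives $N \models \Phi[g\rho,x]$ for some $g$, whence $N \models \Phi[\rho,g^{-1}x]$. The universal quantifier is dual.
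\end{proof}

\begin{theorem}[Representation]
\label{theorem:representation}
For every $G$-structure $N$ over a strict system, there is a model in which the same sentences are true. The model is rigid if the stabiliser of each tuple $\vx$ is $H_{s(\vx)}$.
\end{theorem}
\begin{proof}
Declare a commuting square $(f,g;u,v)$ independent if the images of $f$, $g$ and $uf$ form an independent triple. Then (IP1) and (IP2) follow from (S1) and (S2), and descent follows from the $G$-invariance of $\perp$.

Consider an independent square $(fH_Y,gH_Z;uH_W,vH_W)$ whose apex $X$ is the join of $a := fY$ and $b := gZ$. We show that it is an independent pullback. Put $c := fuW$. Let $f'H_Y$ and $g'H_Z$ form another independent square on the same cospan, with apex $X'$. Put $\alpha := f'f^{-1}$ and $\beta := g'g^{-1}$. Commutativity of the two squares gives $\alpha fuH_W = \beta fuH_W$, that is, $\alpha H_c = \beta H_c$. Independence of the second gives $\CI{\alpha a}{\beta b}{\alpha c}$. A mediating map is precisely a coset $hH_X$ with $hH_a = \alpha H_a$ and $hH_b = \beta H_b$; such an $h$ automatically satisfies $hX \leq X'$. It exists by Lemma~\ref{lemma:gluing}, and it is unique by (H4).

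For (IP5), given a cospan $uH_W, vH_W$, use (H2) to choose $k \in H_W$ with $\CI{kv^{-1}Z}{u^{-1}Y}{W}$. The maps $u^{-1}H_Y$ and $kv^{-1}H_Z$ out of $u^{-1}Y \vee kv^{-1}Z$ form an independent pullback. Independent pullbacks are unique up to isomorphism, and the image of an isomorphism is its domain. So the apex of every independent pullback is the join of the images of its projections.

For (IP3) and (IP4), let $Y,Z,U,V,W$ be the images of $s,ts,p,qs,rts$ respectively. Then $W \leq V \leq U$ and $W \leq Z$, and also $Z \vee V \leq Y$. Independence of $A$, of $B$ and of their composite mean, respectively,
\[
\CI{Y}{U}{V} \enspace , \qquad \CI{Z}{V}{W} \enspace , \qquad \CI{Z}{U}{W} \enspace .
\]
The first implies $\CI{Z}{U}{V}$, which with the second gives the third by (S3). This is (IP3). Conversely, the third gives $\CI{Z}{U}{V}$ by (S3), hence $\CI{Z \vee V}{U}{V}$. If $B$ is an independent pullback, then $Y = Z \vee V$. This proves (IP4).

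Let $A$ be a finite product of sorts, possibly empty, and let $x \in \Sh{A}(a)$. If $(b,gH_b,y)$ is a factorisation of $x$, then $H_{gb}$ fixes $x = gy$, so $s(x) \leq gb$. It follows that $(s(x),H_{s(x)},x)$ is a support for $x$. It is rigid if the stabiliser of $x$ is $H_{s(x)}$. By Fact~\ref{fact:basic}(3), $x$ and $y$ are independent given $z$ exactly when $\CI{s(x) \vee s(z)}{s(y) \vee s(z)}{s(z)}$. So $\perp$ has the same meaning in the model as in $N$. Lemma~\ref{lemma:site} now applies, with the atoms $\perp$ treated as invariant relations.
\end{proof}

\section{Completeness}
\label{section:completeness}

In this section $N$ is a countable first-order structure. Let $G$ be the group of those automorphisms $g$ of $N$ that satisfy $g\vz \sim \vz$ for every tuple $\vz$.

\begin{lemma}
\label{lemma:orbits}
If $N$ satisfies (E1)--(E5), then $\sim$ is equality of $G$-orbits.
\end{lemma}
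\begin{proof}
Suppose $\vx \sim \vy$. Use (E5) alternately on the two sides to extend these tuples to sequences $(a_i)$ and $(b_i)$ with equivalent initial segments, each listing every element infinitely often. By (E4), applied to atomic formulas, $a_i \mapsto b_i$ is a well-defined automorphism. It belongs to $G$ by (E2) and (E3). The converse holds by the definition of $G$.
\end{proof}

\begin{lemma}
\label{lemma:separoid}
If $N \models \Ax$, then $\preceq$ is a preorder on tuples. The associated poset $L$ is a separoid, with join given by concatenation and with the relation induced by $\perp$.
\end{lemma}
\begin{proof}
We use (I1) and (I3) silently, and prove four statements.
\begin{enumerate}
\item[(i)] $\CI{\vx}{\vy}{\vy,\vw}$.
\item[(ii)] If $\vx \preceq \vw$, then $\CI{\vy}{\vx}{\vz,\vw}$ for all $\vy,\vz$.
\item[(iii)] If $\vx \preceq \vw$, then $\CI{\vy}{\vz}{\vw}$ is equivalent to $\CI{\vy}{\vz}{\vx,\vw}$.
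\item[(iv)] If $\vx \preceq \vz$ and $\CI{\vy}{\vz}{\vw}$, then $\CI{\vy}{\vx}{\vw}$.
\end{enumerate}
Statement (i) follows from (I2) and (I4). For (ii), statement (i) gives $\CI{\vx}{\vy,\vz}{\vx,\vw}$. By (I6) and (I4) we get $\CI{\vx}{\vy,\vz}{\vw}$, and (I5) applies. For (iii), by (ii) and (I6) either side implies $\CI{\vy}{\vx,\vz}{\vw}$. This in turn implies both sides, by (I4) and (I5). For (iv), (ii) gives $\CI{\vy}{\vx}{\vz,\vw}$, and we apply (I6) and (I4).

The relation $\preceq$ is reflexive by (I2). If $\vx \preceq \vy \preceq \vw$, then $\CI{\vx}{\vx}{\vy,\vw}$ by (ii), so $\vx \preceq \vw$ by (iii). Concatenation is an upper bound by (i), and it is the least one by (ii) and (I6). The empty tuple is least by (I2) and (I4). By (iii) and (iv), $\perp$ is well defined on $L$. Finally, (S1)--(S3) restate (I2)--(I6).
\end{proof}

Call a tuple $\vw$ \emph{stationary} if it satisfies every formula $\St(\vw)$. By the last two lemmas, this depends only on the set of entries of $\vw$.

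\begin{proposition}
\label{proposition:extract}
Let $N \models \Ax$. Suppose that, for every independent triple $(a,b,c)$ in $L$, there are stationary tuples in the classes $a$ and $b$ whose concatenation is stationary. Then $N$ is a $G$-structure over a strict system on $L$. Here $s(\vx)$ is the class of $\vx$, and $H_a$ is the stabiliser of any stationary tuple in $a$.
\end{proposition}
\begin{proof}
Taking $a = b = c$ shows that each class contains a stationary tuple. We claim that, for stationary $\vw$,
\begin{equation}
\label{equation:fix}
\text{the stabiliser of $\vw$ fixes $\vx$} \quad\Longleftrightarrow\quad \vx \preceq \vw \enspace .
\end{equation}
Suppose $\vx \preceq \vw$ and $g\vw = \vw$. Then $\CI{\vx}{g\vx}{\vw}$ by (ii) above, and $\vx,\vw \sim g\vx,\vw$. Stationarity gives $\vx,\vx,\vw \sim \vx,g\vx,\vw$, so $g\vx = \vx$. Conversely, (I7) and Lemma~\ref{lemma:orbits} give a $g$ that fixes $\vw$ and satisfies $\CI{g\vx}{\vx}{\vw}$. If $g\vx = \vx$, this says $\vx \preceq \vw$.

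By \eqref{equation:fix}, $H_a$ is well defined, (H1) holds, and $s$ has the required property. Axiom (I7), with $\vw$ stationary, gives (H2). For (H3), choose stationary $\vu \in a$, $\vv \in b$ and $\vw \in c$. Stationarity of $\vw$ gives $\vv,\vu,\vw \sim \vv,g\vu,\vw$. So some $h \in G$ fixes $\vv$ and sends $\vu$ to $g\vu$, and then $g = h(h^{-1}g) \in H_bH_a$. For (H4), choose $\vu$ and $\vv$ as in the hypothesis. The stabiliser of $\vu,\vv$ is both $H_{a \vee b}$ and $H_a \cap H_b$.
\end{proof}

\begin{theorem}[Completeness]
\label{theorem:completeness}
Let $\Gamma \cup \{\Phi\}$ be a set of sentences over a signature that does not contain $\SF$.
\begin{enumerate}
\item $\Phi$ is true in every model of $\Gamma$ if and only if $\Gamma, \Ax, \Fr \vdash \Phi$, where the axioms are taken over the signature extended by $\SF$.
\item $\Phi$ is true in every rigid model of $\Gamma$ if and only if $\Gamma, \Ax, \St \vdash \Phi$.
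\item Suppose $\perp$ does not occur in $\Gamma$ or $\Phi$. Then $\Phi$ is true in every interpretation of $\Gamma$, in every topos $\ShAt(\C)$ with $\C$ coconfluent, if and only if $\Gamma, \Eq \vdash \Phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness is given, respectively, by Theorem~\ref{theorem:soundness}, Lemma~\ref{lemma:rigid} and~\cite{Sim}. For the converses, suppose $\Phi$ is not derivable. Take a countable structure $N$ satisfying $\Gamma$, $\neg\Phi$ and the relevant axioms.

In case~1, every class in $L$ contains a frame, by (F1). Every frame $f$ is stationary, by (F2) with $g$ and $\vw$ both equal to $f$. For an independent triple $(a,b,c)$, frames in $a$ and $b$ form a stationary pair, by (F2). So Proposition~\ref{proposition:extract} and Theorem~\ref{theorem:representation} give a model of $\Gamma$ and $\neg\Phi$.

In case~2, all tuples are stationary. The same two results apply, and the resulting model is rigid.

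In case~3, let $L$ be the set of finite subsets of $N$, and let $H_a$ be the pointwise stabiliser of $a$ in $G$. Then (H1) holds, and Lemmas~\ref{lemma:orbits} and~\ref{lemma:site} give the required interpretation.
\end{proof}

\begin{corollary}
Semantic consequence is compact. Over a recursive signature, the valid sentences form a recursively enumerable set.
\end{corollary}

\section{Schemata in the original language}
\label{section:schemata}

It is easy to see that something must be added to $\Ax$.

\begin{example}
The sentence
\[
\forall x\, \exists y.\; (x \perp y \;\wedge\; x,y \sim y,x) \enspace ,
\]
in which the conditioning list is empty, holds in every $G$-structure. Indeed, let $a := s(x)$ and choose $g \in H_0$ with $\CI{ga}{a}{0}$. Gluing $g$ on $a$ to $g^{-1}$ on $ga$ gives an element that exchanges $x$ and $gx$. The sentence is therefore valid, because the countermodels constructed for Theorem~\ref{theorem:completeness}(1) come from $G$-structures.

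Now take the rationals. Let $\sim$ be equality of order types, and let $\CI{\vx}{\vy}{\vz}$ mean that every common entry of $\vx$ and $\vy$ occurs in $\vz$. This structure satisfies $\Ax$ but not the sentence.
\end{example}

We shall show that no finite number of repairs of this kind suffices. The axioms of Figure~\ref{figure:axioms} involve lists of variables and arbitrary formulas, so we use a notion of schema that permits both.

\begin{definition}[Schema]
A \emph{schema} is a sentence over an arbitrary signature. An \emph{instance} of it over a signature $\Sigma$ is obtained by two substitutions. Each sort is replaced by a finite list of sorts of $\Sigma$, so that variables become lists and equality is read componentwise. Each relation symbol is replaced by a formula over $\Sigma$ whose free variables are among the arguments of that symbol.
\end{definition}

A schema is valid exactly when all its instances are, since finite products have supports and formulas define subsheaves. Side parameters in a substituted formula can be accommodated by an extra universally quantified variable. The axioms $\Ax$ follow from the instances of finitely many valid schemata, because permutations are generated by exchanges of adjacent blocks. The existence preservation principle of \cite[\S7]{Sim} is another example of a valid schema.

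\begin{theorem}[Non-finite axiomatisability]
\label{theorem:nonfinite}
Let $\Sigma_0$ have one sort and no relation symbols. For every finite set of valid schemata, some valid sentence over $\Sigma_0$ is not derivable from $\Ax$ together with the instances of those schemata over $\Sigma_0$.
\end{theorem}
\begin{proof}
In Section~\ref{section:towers} we construct $\Sigma_0$-structures $M_n \models \Ax$, for $n \geq 1$. By Proposition~\ref{proposition:limit}, when $n$ is large, $M_n$ satisfies all instances of the given schemata. By Proposition~\ref{proposition:obstruction}, $M_n$ falsifies some valid sentence.
\end{proof}

\section{Towers and their double covers}
\label{section:towers}

The idea of the construction is as follows. In a strict system, a symmetry of $a \vee b$ is determined by its effects on independent parts $a$ and $b$. We build structures with $n+1$ levels of precision, in which this holds only at the cost of one level. A fixed schema cannot detect the loss when $n$ is large. However, $n+1$ nested amalgamations exhaust the levels and produce a contradiction with strictness.

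Fix $n \geq 1$, and write $\Ft[S]$ for the vector space over $\Ft$ with basis $S$.

\begin{definition}[Tower]
A \emph{tower} consists of sets $X$ and $Y$, vector spaces $E_1,\dots,E_n$ over $\Ft$, and linear maps $\partial_i \colon K_{i-1} \to E_i$, where
\[
K_0 := \Ft[X \times Y] \enspace , \qquad K_i := \ker \partial_i \quad (1 \leq i \leq n) \enspace .
\]
A \emph{homomorphism} consists of functions on $X$ and $Y$ and linear maps on the $E_i$ that commute with $\partial_1,\dots,\partial_n$. It is an \emph{embedding} if all these maps are injective.
\end{definition}

For a subtower $A$ of $B$, induction on $i$ gives $K_i(A) = K_i(B) \cap K_0(A)$. A subtower generated by $k$ elements is finite, of size bounded in terms of $k$ and $n$. We write $E(A)$ for the subtower of $A$ with the same spaces $E_i$ and with $X = Y = \emptyset$. The following lemma is proved in Appendix~\ref{appendix:pushouts}.

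\begin{lemma}
\label{lemma:pushout}
Embeddings $A \leftarrow C \to B$ of finite towers have a pushout $D = A +_C B$ in the category of towers and homomorphisms. It is finite. The towers $A$ and $B$ embed in $D$, generate it, and intersect in $C$. Moreover,
\begin{equation}
\label{equation:drop}
K_i(D) \;\subseteq\; K_{i-1}(A) + K_{i-1}(B) \qquad (1 \leq i \leq n) \enspace .
\end{equation}
If $C = E(A)$ and $B = E(B)$, then $D$ has the sets $X,Y$ of $A$ and the spaces $E_i$ of $B$.
\end{lemma}

By Fra\"iss\'e's theorem \cite[\S7.1]{Hodges}, there is a countable tower $U$ with the following two properties.\footnote{To view towers as first-order structures, use for each $i$ and $k$ a predicate for $\sum_{j \leq k}(x_j,y_j) \in K_{i-1}$, and a function giving $\partial_i$ of this sum, or $0$ when that is undefined.} Every isomorphism between finite subtowers extends to an automorphism. Every finite extension of a finite subtower $b$ embeds in $U$ over $b$.

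Let $L$ be the join-semilattice of finite subtowers of $U$. Define $\CI{a}{b}{c}$ to mean that the canonical homomorphism
\[
(a \vee c) +_c (b \vee c) \;\longrightarrow\; U
\]
is an embedding, in which case its image is $a \vee b \vee c$. This is an instance of the cellular squares of~\cite{LRV}. By Lemma~\ref{lemma:pushout}, an independent triple $(a,b,c)$ satisfies $a \cap b = c$. So $\CI{a}{a}{c}$ holds exactly when $a \leq c$. The last sentence of the lemma gives
\begin{equation}
\label{equation:pure}
\CI{a}{b}{E(a)} \qquad \text{whenever } E(a) \leq b = E(b) \enspace .
\end{equation}

\begin{lemma}
\label{lemma:base}
$L$ is a separoid, and $\Aut(U)$ with its pointwise stabilisers is a system on $L$.
\end{lemma}
\begin{proof}
Conditions (S1), (S2) and (H1) are clear. For (S3), put $A := a \vee c$, $B := b \vee c$ and $B' := B \vee b'$. Then $A +_c B' \cong (A +_c B) +_B B'$, and $A +_c B$ embeds in this tower. Hence $A +_c B' \to U$ is an embedding if and only if both $A +_c B \to U$ and $(A \vee B) +_B B' \to U$ are embeddings.

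For (H2), embed $(a \vee c) +_c (b \vee c)$ in $U$ over $b \vee c$, and extend the resulting embedding of $a \vee c$ to an automorphism. For (H3), both $a \vee b$ and $ga \vee b$ are pushouts. So there is an isomorphism between them that agrees with $g$ on $a$ and is the identity on $b$. Extend it to an automorphism $h$, and write $g = h(h^{-1}g)$.
\end{proof}

We next attach two-element fibres to $U$. Let $m := 2^n$. For a list $t = (x_j,y_j)_j$ of elements of $X \times Y$, put $\rho_t := \sum_j (x_j,y_j) \in K_0(U)$. The underlying set of $M_n$ is the disjoint union of $X, Y, E_1,\dots,E_n$ and
\[
T := \{(t,\varepsilon) \mid t \in (X \times Y)^m,\ \rho_t \in K_n(U),\ \varepsilon \in \Ft\} \enspace .
\]
Let $G := K_0(U)^* \rtimes \Aut(U)$, where $K_0(U)^*$ is the space of all linear functionals on $K_0(U)$. An automorphism $g$ acts on $T$ by $g(t,\varepsilon) := (gt,\varepsilon)$. A functional $\chi$ fixes $U$ pointwise and acts on $T$ by
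\[
\chi(t,\varepsilon) := (t,\,\varepsilon + \chi(\rho_t)) \enspace .
\]
For $x$ in $U$, let $s(x)$ be the subtower it generates. Let $s(t,\varepsilon)$ be the subtower generated by the entries of $t$. Make $M_n$ into a $\Sigma_0$-structure by interpreting $\sim$ as equality of $G$-orbits, and $\perp$ through $s$. For $0 \leq j \leq n$, put
\[
H^j_a := \{\chi g \in G \mid g \text{ fixes $a$ pointwise, and $\chi$ vanishes on } K_j(a)\} \enspace .
\]
These subgroups increase with $j$.

\begin{lemma}
\label{lemma:levels}
For each $j$, the subgroups $H^j_a$ form a system, over which $M_n$ is a $G$-structure with the function $s$ above. In particular, $M_n \models \Ax$. For every independent triple $(a,b,c)$ and $1 \leq j \leq n$,
\begin{equation}
\label{equation:approx}
H^{j-1}_a \cap H^{j-1}_b \;\leq\; H^j_{a \vee b} \enspace .
\end{equation}
\end{lemma}
\begin{proof}
Write $g \cdot \chi$ for the conjugate $g\chi g^{-1}$. Conjugating $\chi g$ by a functional $\chi'$ adds $\chi' - g \cdot \chi'$ to $\chi$, and this vanishes on $K_0(a)$ when $g$ fixes $a$ pointwise. With this observation (H1) is clear. Condition (H2) is inherited from $\Aut(U)$.

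For (H3), let $\chi g \in H^j_c$ satisfy the hypothesis. Lemma~\ref{lemma:base} gives $g = g_bg_a$, with the factors fixing $b$ and $a$ pointwise. Since $ga \cap b = c$, we have $K_j(ga) \cap K_j(b) = K_j(c)$, on which $\chi$ vanishes. So there is a functional $\chi'$ that vanishes on $K_j(ga)$ and agrees with $\chi$ on $K_j(b)$. As $g_ba = ga$,
\[
\chi g \;=\; \big((\chi - \chi')\,g_b\big)\,\big((g_b^{-1} \cdot \chi')\,g_a\big) \;\in\; H^j_bH^j_a \enspace .
\]

If $s(x) \leq a$, then $H^j_a$ fixes $x$. For $x = (t,\varepsilon)$ this uses $\rho_t \in K_n(a) \subseteq K_j(a)$. If $s(x) \not\leq a$, choose an automorphism $g$ that fixes $a$ pointwise and satisfies $\CI{g\,s(x)}{s(x)}{a}$. Then $g\,s(x) \neq s(x)$, so $g$ moves $x$. Finally, \eqref{equation:approx} follows from \eqref{equation:drop}.
\end{proof}

\begin{proposition}
\label{proposition:limit}
If $\sigma$ is a valid schema, then for all sufficiently large $n$ the structure $M_n$ satisfies every instance of $\sigma$.
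\end{proposition}
\begin{proof}
Suppose that some instance fails in $M_n$ for each $n$ in an infinite set $I$. We write $G_n$ and $L_n$ to display the dependence on $n$. The failing instance defines a structure $N_n$ for the signature of $\sigma$, whose sorts are finite powers of $M_n$, with $N_n \models \neg\sigma$. It is a $G_n$-structure over each of the systems $H^j$, with one and the same function $s$.

Take ultraproducts $N$, $G$ and $L$ by a nonprincipal ultrafilter on $I$. By {\L}o\'s's theorem, $N \models \neg\sigma$, the group $G$ acts on the separoid $L$ and on $N$, the relation $\sim$ is orbit equality, and $\perp$ is computed through $s$. For $a = [a_n] \in L$, define
\[
H_a \;:=\; \bigcap_{r \in \mathbb{N}} \;\prod\nolimits_n H^{\,n-r}_{a_n} \enspace ,
\]
where $\prod$ denotes the ultraproduct, and the finitely many indices $n < r$ are ignored. Then $\prod H^0_{a_n} \leq H_a \leq \prod H^n_{a_n}$. Each of these two bounds fixes $x \in N$ exactly when $s(x) \leq a$, so the same is true of $H_a$.

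Condition (H1) is inherited, and witnesses for (H2) can be taken in the lower bound. For (H3), let $g = [g_n] \in H_c$ satisfy the hypothesis, and let $j_n$ be least with $g_n \in H^{j_n}_{c_n}$. For each $r$, we have $j_n \leq n - r$ for almost all $n$. Factor $g_n$ using (H3) for the system $H^{j_n}$. The resulting factors of $g$ lie in $H_b$ and $H_a$. Finally, (H4) follows from \eqref{equation:approx}, since level $n-r-1$ at $a$ and $b$ yields level $n-r$ at $a \vee b$.

Thus $N$ is a $G$-structure over a strict system. Theorem~\ref{theorem:representation} gives a model in which $\sigma$ fails, contrary to its validity.
\end{proof}

\begin{proposition}
\label{proposition:obstruction}
For every $n \geq 1$, some valid sentence is false in $M_n$.
\end{proposition}
\begin{proof}
Suppose not. We first obtain a strict system for $M_n$, then build a configuration by $n+1$ amalgamations, and finally derive a contradiction from a parity count.

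\medskip
\noindent\emph{A strict system.}
By Theorem~\ref{theorem:soundness}, the first-order theory of $M_n$ is consistent with $\Ax$ and $\Fr$. Let $N$ be a countable structure satisfying all three. The group $G$ has finitely many orbits on each power of $M_n$, since subtowers with a bounded number of generators have bounded size. By the Ryll-Nardzewski theorem \cite[\S7.3]{Hodges}, we may therefore identify the $\Sigma_0$-reduct of $N$ with $M_n$.

As in the proof of Theorem~\ref{theorem:completeness}(1), $N$ is a $\hat G$-structure over a strict system, for some group $\hat G$. The groups $\hat G$ and $G$ have the same orbits on tuples from $M_n$. So each element of $\hat G$ agrees with an element of $G$ on any given finite set. In particular, it restricts to an automorphism of $U$.

In $M_n$, the relation $\vx \preceq \vy$ holds exactly when $s(\vx) \leq s(\vy)$. Hence $L$ embeds equivariantly in the separoid of $N$, preserving and reflecting order and independence, and preserving finite joins. Restricting to $L$, we get a strict system of subgroups $H_a \leq \hat G$ over which $M_n$ is a $\hat G$-structure, with the original function $s$. We write $H_x$ for $H_{s(x)}$.

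\medskip
\noindent\emph{The configuration.}
For each $0 \leq l \leq n$ we construct a list $t = (x_j,y_j)_{j \leq 2^l}$ and four elements $g_{ik} \in \hat G$, for $i,k \in \{0,1\}$, with $g_{00} = 1$. Writing $d$ for the subtower generated by $t$, we require:
\begin{enumerate}
\item[(a)] $\rho_t \in K_l(U)$, and $\tau := \sum_{i,k} g_{ik}\rho_t$ is nonzero;
\item[(b)] $H_d = \bigcap_j (H_{x_j} \cap H_{y_j})$;
\item[(c)] $g_{i0}H_{x_j} = g_{i1}H_{x_j}$ and $g_{0k}H_{y_j} = g_{1k}H_{y_j}$, for all $i,j,k$.
\end{enumerate}

For $l = 0$, choose $x \in X$ and $y \in Y$ with $x \perp y$. Then (b) is an instance of (H4). By (H2), choose $u \in H_0$ with $ux \perp x,y$, and then $v \in H_0$ with $vy \perp x,ux,y$. So $u^ix \perp v^ky$ for all $i,k \in \{0,1\}$. Lemma~\ref{lemma:gluing} gives $g_{ik}$ with $g_{ik}H_x = u^iH_x$ and $g_{ik}H_y = v^kH_y$, and we may take $g_{00} = 1$. This gives (c). Since $ux \neq x$ and $vy \neq y$, the sum $\tau$ has four distinct terms, giving (a).

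Suppose the data are given for some $l < n$. Put
\[
D := \bigvee_{i,k} g_{ik}d \enspace , \qquad c := E(d) \enspace , \qquad C := E(D) \enspace .
\]
Choose $q \in H_C$ with $\CI{qD}{D}{C}$. Let $g$ be one of the $g_{ik}$. Then $\CI{gd}{C}{gc}$ by \eqref{equation:pure}, and $\CI{gd}{qgd}{C}$ by the choice of $q$. So (S3) gives $\CI{gd}{qgd}{gc}$. In particular, $(d,qd,c)$ is an independent triple. Also $qgq^{-1}H_c = gH_c$, because $q \in H_c \cap H_{gc}$. Lemma~\ref{lemma:gluing} therefore gives $g'$ with
\[
g'H_d = gH_d \enspace , \qquad g'H_{qd} = qgq^{-1}H_{qd} \enspace ,
\]
and we take $g' = 1$ when $g = g_{00}$. The new data are the concatenated list $t' := (t,qt)$ and the four elements $g'_{ik}$.

We have $\rho_{t'} = \rho_t + q\rho_t \in K_l(U)$. Since $q$ fixes $\partial_{l+1}\rho_t$, which lies in $C$, it follows that $\rho_{t'} \in K_{l+1}(U)$. The new sum is $\tau + q\tau$. It is nonzero because $D \cap qD = C$ contains no element of $X$. This proves (a). By (H4), $H_{d \vee qd} = H_d \cap qH_dq^{-1}$, which gives (b). Condition (c) follows from the equations $g'H_z = gH_z$ and $g'H_{qz} = qgH_zq^{-1}$, which hold whenever $z$ is one of the $x_j$ or $y_j$.

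\medskip
\noindent\emph{The parity count.}
Take the data for $l = n$. The list $t$ and its four translates $t_{ik} := g_{ik}t$ now have two-element fibres in $T$. The pointwise stabiliser of $t$ in $\hat G$ permutes the fibre over $t$. This defines a homomorphism $\epsilon$ from that stabiliser to $\Ft$. It vanishes on $H_d$, because $s(t,\varepsilon) = d$.

By (a), some functional $\chi$ has $\chi(\tau) = 1$. It fixes all the $t_{ik}$, and exchanges the two points of the fibre for an odd number of pairs $(i,k)$. Since $G$ and $\hat G$ have the same orbits on tuples, some $h \in \hat G$ does the same. The elements $h_{ik} := g_{ik}^{-1}hg_{ik}$ then fix $t$ pointwise, and
\[
\epsilon(w) = 1 \enspace , \qquad \text{where } w := h_{00}\,h_{01}^{-1}\,h_{11}\,h_{10}^{-1} \enspace .
\]
By (H1), $H_{x_j}$ is a normal subgroup of the stabiliser of $x_j$. By (c), $h_{i0}$ and $h_{i1}$ are conjugate by an element of $H_{x_j}$, so they are equal modulo $H_{x_j}$. Hence $w \in H_{x_j}$. In the same way, $h_{0k}$ and $h_{1k}$ are equal modulo $H_{y_j}$, so $w \in H_{y_j}$. By (b), $w \in H_d$. Thus $\epsilon(w) = 0$, which is a contradiction.
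\end{proof}

\section{Discussion and related work}
\label{section:related}

\subsection{Relationship with model theory}

The correspondence between atomic toposes and group actions that underlies Lemma~\ref{lemma:site} is classical; see~\cite{MM,Caramello}, and~\cite{Kihara} for recent connections with stability. Part~3 of Theorem~\ref{theorem:completeness} is a direct application of that correspondence.

Conditions (H2) and (H3) adapt the stationary independence relations of~\cite{TZ}. Such relations on Fra\"iss\'e limits are known to be closely tied to functorial amalgamation~\cite{Rosendal,KSW}, and the rigid case of Theorem~\ref{theorem:representation} is a counterpart of those results for sites. In the general case, $H_a$ need not be the stabiliser of any tuple of the original sorts, and (H4) is no longer automatic. This is the difficulty addressed by parts of Sections~\ref{section:frames} and~\ref{section:completeness}, and exploited in Section~\ref{section:towers}.

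Two ideas used here come from Hrushovski's work on groupoids and generalised imaginaries~\cite{Hrushovski}. One is to repair a failure of uniqueness in amalgamation by adding sorts. The other is to exhibit such failures with finite covers. Proving non-finite axiomatisability by an ultraproduct of non-representable structures is a method that goes back to Monk~\cite{Monk}. The towers provide obstructions of unbounded depth to which that method can be applied.

\subsection{Other axiomatisations of independence}

Independent pullbacks have been developed further in~\cite{Stein,DHLPS}, where the emphasis is on constructing and characterising the categories. We know of no earlier completeness theorem for the logic of~\cite{Sim}.

For particular notions of independence, there are results of a different kind. Studen\'y~\cite{Studeny} showed that the implications between probabilistic conditional independence statements have no finite characterisation. Hannula and Kontinen~\cite{HK} axiomatised implication for independence and inclusion atoms in team semantics, using existential quantifiers in derivations. Li~\cite{Li} interpreted true arithmetic in the first-order theory of probabilistic independence. The last result indicates why an effective completeness theorem for the full language should be sought for a class of sites, as it is here, rather than for an individual intended model.

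\subsection{Further work}

By Theorem~\ref{theorem:completeness} and Craig's theorem~\cite{Craig}, the valid sentences have a recursive axiomatisation without frames. By Theorem~\ref{theorem:nonfinite}, it cannot consist of finitely many schemata. We have not found a transparent infinite family that suffices, and the parity identities in Proposition~\ref{proposition:obstruction} may be a starting point for one. We have also not addressed the other problem of \cite[\S10.3]{Sim}, which concerns the relationship with second-order logic.

\appendix

\section{Proof of Lemma~\ref{lemma:pushout}}
\label{appendix:pushouts}

Let $X(D)$ and $Y(D)$ be the pushouts of the corresponding sets. Inside $K_0(D)$, we have $K_0(A) \cap K_0(B) = K_0(C)$. We construct $E_i(D)$ and $\partial_i$ by induction on $i$, maintaining the equations
\begin{equation}
\label{equation:induct}
K_i(D) \cap K_0(A) = K_i(A) \enspace , \qquad K_i(D) \cap K_0(B) = K_i(B) \enspace .
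\end{equation}

Suppose $K_{i-1}(D)$ has been constructed. Put
\[
S := K_{i-1}(A) + K_{i-1}(B) \subseteq K_{i-1}(D) \enspace , \qquad E' := E_i(A) +_{E_i(C)} E_i(B) \enspace ,
\]
where the second is a pushout of vector spaces. Since $K_{i-1}(A) \cap K_{i-1}(B) = K_{i-1}(C)$, the maps $\partial_i$ of $A$ and $B$ combine into a linear map $\delta \colon S \to E'$. Define
\[
E_i(D) := (K_{i-1}(D) \oplus E') \,/\, \{(\rho,\delta\rho) \mid \rho \in S\} \enspace , \qquad \partial_i\rho := [(\rho,0)] \enspace .
\]
The space $E'$ embeds in $E_i(D)$. So $E_i(A)$ and $E_i(B)$ embed in it and intersect in $E_i(C)$. The map $\partial_i$ extends $\delta$, and its kernel is $\ker\delta \subseteq S$. This gives both \eqref{equation:drop} and \eqref{equation:induct}. The space $E_i(D)$ is finite, and it is spanned by $E'$ and the image of $\partial_i$. Hence $A$ and $B$ generate $D$.

For the universal property, take homomorphisms from $A$ and $B$ to a tower $P$ that agree on $C$. They determine the maps on $X(D)$ and $Y(D)$, and hence on $K_0(D)$. Suppose inductively that $K_{i-1}(D)$ is mapped into $K_{i-1}(P)$. The composite $K_{i-1}(D) \to K_{i-1}(P) \to E_i(P)$ agrees on $S$ with the composite of $\delta$ and the induced map $E' \to E_i(P)$. So there is a unique map $E_i(D) \to E_i(P)$ that extends the given ones and commutes with $\partial_i$. It follows that $K_i(D)$ is mapped into $K_i(P)$, which completes the induction.

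Finally, suppose $C = E(A)$ and $B = E(B)$. Then $D$ has the same sets $X$ and $Y$ as $A$. Inductively, $S = K_{i-1}(A) = K_{i-1}(D)$, and so $E_i(D) = E' = E_i(B)$. \qed

\end{document}
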